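\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf GOE$^2$ and random matrix with a rank one source:\\
a proof without saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imamura and Sasamoto on the
largest eigenvalue of the GUE with a deterministic source of rank one.
It covers the GUE Tracy-Widom, GOE$^2$ and Gaussian regimes, and the
multi-time distributions in the transition window, which are those of
the polynuclear growth model with an external source.

The proof uses no saddle point analysis and quotes no asymptotics of
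orthogonal polynomials. The source enters through the generating
function of the Hermite functions. These functions are controlled, for
all degrees up to the matrix size at once, by their Fourier integral
and the inequality $|1+iy|\le e^{y^2/2}$.

\vspace{3mm}\noindent
[Keywords: random matrices, deterministic source, Dyson's Brownian
motion, polynuclear growth model]
\end{abstract}

\section{Introduction}
Distributions of largest eigenvalues govern the fluctuations of growing
interfaces in the one-dimensional Kardar-Parisi-Zhang class. For the
droplet of the polynuclear growth (PNG) model, the height at one point
follows the GUE Tracy-Widom distribution $F_2$~\cite{TW1994,PS2000}, and
the heights at several points follow the Airy
process~\cite{PS2002,Jo2003}. An external source at the boundary changes
this picture. As the source gets stronger $F_2$ gives way to a Gaussian.
At the critical strength one finds the square of the GOE Tracy-Widom
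distribution $F_1$~\cite{TW1996}, called GOE$^2$~\cite{PS2000,BR2000}.
The multi-point distributions near this strength were computed
in~\cite{IS2004}.

Imamura and Sasamoto~\cite{IS} showed that one matrix model reproduces
these laws: the GUE plus a deterministic matrix of rank one, evolving
under Dyson's Brownian motion. They construct the correlation kernel from
multiple Hermite polynomials and sum it to a double contour integral.
They then apply the saddle point method, once at the spectral edge and
once more for the Gaussian regime.

The transition now carries the names of Baik, Ben Arous and
P\'ech\'e~\cite{BBP}, who found it for sample covariance matrices, and
several proofs are available. P\'ech\'e~\cite{Pe} treats the GUE at one
time by steepest descent along two contours. Non-colliding Brownian
motions with outliers are treated in~\cite{ADvM}, and at several times
in~\cite{AFvM}, also through asymptotics of contour integrals. Baik and
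Wang~\cite{BW} handle general potentials at one time, using
Riemann-Hilbert asymptotics of orthogonal polynomials. Bloemendal and
Vir\'ag~\cite{BV} obtain the one-time transition from a random
Schr\"odinger operator and recover the explicit law from a boundary value
problem.

In this paper we prove the theorem of~\cite{IS}, including the
convergence of the Fredholm determinants, with Stirling's formula as the
only quoted asymptotic result. The algebraic starting point is known.
A source of finite rank changes the kernel by a term of finite
rank~\cite{DF,Ba,AFvM,BW}, and the kernel without source is a Riemann sum
over the degree of the Hermite functions~\cite{FNH,AvM}.

The simplification lies in the analysis, which rests on three
observations. First, the rank one term is given by the Hermite generating
function minus its first $N$ terms, where $N$ is the matrix size. At the
transition it therefore needs no contour integral of its own. Second, the
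integrand in the Fourier representation of a Hermite function is
dominated by a Gaussian along a whole vertical line, uniformly in the
degree up to $N$. This gives the Airy limit and the tail bounds in a few
lines. (Statements of this kind are classical, but are usually derived
from turning point theory or from a contour through the double saddle
point; see for instance~\cite{JM,NO}.) Third, above the critical strength
the same integral gives the density of the separated eigenvalue, and the
same inequality yields its Gaussian limit.

Section~\ref{sec:model} recalls the limit laws, states the theorem and
proves the estimate for the Hermite functions. In
section~\ref{sec:fermion} we compute the kernel and take its limit in
each regime. Concluding remarks follow in section~\ref{sec:concl}.

\section{PNG model and GUE with a rank one source}\label{sec:model}
\subsection{Limit laws of the PNG model}
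In the discrete PNG model the height evolves by
\[
 h(r,t+1)=\max[h(r-1,t),h(r,t),h(r+1,t)]+\nu(r,t+1).
\]
The nucleations $\nu(r,t)$ occur for $|r|<t$ and $t-r$ odd. They are
independent and geometric with parameter $q$, except on the left boundary
where the parameter is $\alpha\sqrt q$. Let $1-\alpha$ be proportional to
$\omega N^{-1/3}$. Observe the heights at time $2N$ at positions
proportional to $\tau_rN^{2/3}$, where $\tau_1<\dots<\tau_m$. With the
normalization of~\cite{IS2004,IS}, their joint distribution function at
$(s_1,\dots,s_m)$ tends to $\det[1+\K_\omega g]$. Here
$g(\tau_r,\xi)=-\one_{\xi>s_r}$, and for any kernel $\K$
\begin{equation}\label{Fred}
 \det[1+\K g]=\sum_{k=0}^\infty\frac{(-1)^k}{k!}
 \sum_{r_1,\dots,r_k=1}^m
 \int_{s_{r_1}}^\infty\!\! d\xi_1\cdots\int_{s_{r_k}}^\infty\!\! d\xi_k\,
 \det\bigl[\K(\tau_{r_i},\xi_i;\tau_{r_l},\xi_l)\bigr]_{i,l=1}^k .
\end{equation}
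The kernel $\K_\omega$ is a rank one perturbation of the extended Airy
kernel $\K_2^{\rm ext}$,
\begin{align}
 \K_\omega(\tau,\xi;\tau',\eta)
 &=\K_2^{\rm ext}(\tau,\xi;\tau',\eta)+\Ai(\xi)B_{\omega+\tau'}(\eta),
 \label{Komega}\\
 \K_2^{\rm ext}(\tau,\xi;\tau',\eta)
 &=\int_0^\infty e^{-\ell(\tau-\tau')}\Ai(\xi+\ell)\Ai(\eta+\ell)\,d\ell
   -\one_{\tau<\tau'}\,\mathcal P_{\tau'-\tau}(\xi,\eta),\label{Kext}\\
 B_\sigma(\eta)&=e^{\sigma^3/3-\sigma\eta}
   -\int_0^\infty e^{\sigma\ell}\Ai(\eta+\ell)\,d\ell,\label{B}
\end{align}
where, for $\tau>0$ (see~\cite[section 2.2]{Jo2003}),
\begin{equation}\label{Plim}
 \mathcal P_\tau(\xi,\eta)
 =\int_\R e^{\tau\ell}\Ai(\xi+\ell)\Ai(\eta+\ell)\,d\ell
 =\frac1{\sqrt{4\pi\tau}}
 \exp\Bigl[\frac{\tau^3}{12}-\frac{(\xi-\eta)^2}{4\tau}
 -\frac{\tau(\xi+\eta)}2\Bigr].
\end{equation}
For $\sigma\ge0$ one has $\int_\R e^{\sigma x}\Ai(x)\,dx=e^{\sigma^3/3}$,
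the integral being improper at $\sigma=0$. Hence
\[
 B_\sigma(\eta)=\int_0^\infty e^{-\sigma\ell}\Ai(\eta-\ell)\,d\ell,
 \qquad\sigma\ge0,
\]
which is the form used in~\cite{IS}. The form \eqref{B} makes sense for
every real $\sigma$. As $\sigma\to\infty$ we have $B_\sigma\to0$, so
$\K_\omega$ tends to $\K_2^{\rm ext}$ as $\omega\to\infty$.

For $m=1$ and $\tau_1=0$ it is known~\cite{TW1994,Fo2000} that
\begin{equation}\label{names}
 \det[1+\K_2^{\rm ext}g]=F_2(s_1),\qquad \det[1+\K_0\,g]=F_1(s_1)^2 .
\end{equation}
As in~\cite{IS}, the PNG limit and \eqref{names} serve only to identify
the determinants obtained below.

\subsection{Random matrix with a rank one source}
Let $X(t)$, $t\in\R$, be the stationary Ornstein-Uhlenbeck process on
$N\times N$ Hermitian matrices. Its one-time density is proportional to
$e^{-\tr X^2}$, and its transition density over a time $t$ is
proportional to $\exp[-\tr(X'-e^{-t}X)^2/(1-e^{-2t})]$. For
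$\Lambda\in\R$ put
\begin{equation}
 H(t)=X(t)+e^{-t}V,\qquad
 V=\Lambda\sqrt{N/2}\,\operatorname{diag}(1,0,\dots,0).
\end{equation}
Thus $H(0)$ is the GUE with source $V$, and $H(t)$, $t\ge0$, is Dyson's
Brownian motion started from it. This is the multi-matrix model
of~\cite{IS}, whose parameter is $\epsilon=\Lambda\sqrt{2N}$. Let
$\lambda_1(t)$ be the largest eigenvalue of $H(t)$, and define
\begin{equation}
 L_N(\tau)=\sqrt2\,N^{1/6}\bigl(\lambda_1(\tau N^{-1/3})-\sqrt{2N}\bigr).
\end{equation}

The theorem to be proved consists of the following three statements, for
arbitrary real $\tau_1<\dots<\tau_m$ and $s_1,\dots,s_m,s$.
\begin{itemize}
\item[(a)] If $N^{1/3}(1-\Lambda)\to\omega\in\R$, then
\begin{equation}\label{resa}
 \lim_{N\to\infty}\Prob[L_N(\tau_1)\le s_1,\dots,L_N(\tau_m)\le s_m]
 =\det[1+\K_\omega g].
\end{equation}
In particular $\Prob[L_N(0)\le s]\to F_1(s)^2$ for $\Lambda=1$.
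\item[(b)] If $\Lambda<1$ is fixed, then \eqref{resa} holds with
$\K_2^{\rm ext}$ in place of $\K_\omega$. In particular
$\Prob[L_N(0)\le s]\to F_2(s)$.
\item[(c)] If $\Lambda>1$ is fixed, then
\begin{equation}
 \lim_{N\to\infty}\Prob\Biggl[
 \frac{\sqrt2\,\lambda_1(0)-(\Lambda+\Lambda^{-1})\sqrt N}
 {\sqrt{1-\Lambda^{-2}}}\le s\Biggr]
 =\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-y^2/2}\,dy .
\end{equation}
\end{itemize}
In (a) and (b) we also obtain the pointwise convergence of the
correlation kernel.

\subsection{Hermite functions at the edge}\label{sec:hermite}
Let $h_k(x)=(2\pi)^{-1/4}(k!)^{-1/2}e^{x^2/4}(-d/dx)^ke^{-x^2/2}$ be the
orthonormal Hermite functions, and put $S(z,x)=z^2/2-zx+x^2/4$. Their
Fourier integral, taken upward along any vertical line, and their
generating function are
\begin{equation}\label{classical}
 h_k(x)=\frac{(2\pi)^{1/4}}{\sqrt{k!}}\int z^ke^{S(z,x)}\frac{dz}{2\pi i},
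 \qquad
 \sum_{k=0}^\infty\frac{z^k}{\sqrt{k!}}\,h_k(x)=(2\pi)^{-1/4}e^{-S(z,x)} .
\end{equation}
The variable $x$ will stand for an eigenvalue of $\sqrt2H$. We pass to
the edge variables
\[
 \delta=N^{-1/3},\qquad x=2\sqrt N+\delta^{1/2}\xi,\qquad
 z=\sqrt N(1+\delta w),
\]
so that $\xi$ has the scale of $L_N$. Expanding $S$ gives the exact
identity
\begin{equation}\label{G}
 z^Ne^{S(z,x)}=(N/e)^{N/2}\,G(w)\,e^{\delta\xi^2/4-w\xi},\qquad
 G(w)=(1+\delta w)^N\exp\Bigl[-\frac w{\delta^2}+\frac{w^2}{2\delta}\Bigr].
\end{equation}
We count degrees downward from $N$. For integers $j\le N$, negative ones
included, define
\[
 A_j(\xi)=\delta^{-1/4}h_{N-j}(x),\qquad
 c_j=\Bigl(\sqrt{2\pi N}\,\frac{N^{N-j}e^{-N}}{(N-j)!}\Bigr)^{1/2}.
\]
Then $\delta\int A_jA_k\,d\xi=\one_{j=k}$. The largest $c_j$ is $c_0$.
By Stirling's formula $c_j\le1$ for all $j$, and $c_j\to1$ when
$j=O(N^{1/3})$. Inserting \eqref{G} into \eqref{classical}, we find
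\begin{align}
 A_j(\xi)&=c_j\,e^{\delta\xi^2/4}\int_{b+i\R}
 (1+\delta w)^{-j}G(w)\,e^{-w\xi}\,\frac{dw}{2\pi i},\label{Aint}\\
 E_\mu(\xi)&\equiv\delta\sum_{j\le N}c_j\mu^{-j}A_j(\xi)
 =\frac{e^{v\xi-\delta\xi^2/4}}{G(v)},\qquad\mu=1+\delta v\ne0 .\label{E}
\end{align}

We need two facts about $A_j$ for $0\le j\le N$. For any $a\ge1$,
$R\ge0$ and all large $N$,
\begin{align}
 |A_j(\xi)|&\le Ce^{-a(\xi+j\delta)}&&\text{for }\xi\ge-R,\label{Abound}\\
 A_j(\xi)&\to\Ai(\xi+\ell)&&\text{if }j\delta\to\ell<\infty.\label{Alim}
\end{align}
Here and below $C$ denotes constants that may depend on the fixed
parameters, such as $a$ and $R$, but not on $N,j,\xi,\eta$.

To prove them, note that $G(0)=1$ and $G'(w)/G(w)=w^2/(1+\delta w)$.
Hence $G(w)\to e^{w^3/3}$ locally uniformly, and
\[
 \log G(b)\le\min\Bigl(\frac{b^3}3,\frac{b^2}{2\delta}\Bigr),\qquad b\ge0 .
\]
Next apply $|1+iy|\le e^{y^2/2}$ with $y=\delta u/(1+\delta b)$. For
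$b\ge1$ and $u\in\R$ this gives
\begin{equation}\label{key}
 \frac{|G(b+iu)|}{G(b)}
 \le\exp\Bigl[-\frac{u^2}{2\delta}
 \Bigl(1-\frac1{(1+\delta b)^2}\Bigr)\Bigr]
 \le e^{-3u^2/8},
\end{equation}
because the coefficient of $-u^2$ is at least
$(2+\delta)/(2(1+\delta)^2)\ge3/8$. Also
$|1+\delta w|^{-j}\le(1+\delta b)^{-j}$ on the line. Dominated convergence
in \eqref{Aint} with $b=1$ now gives \eqref{Alim}, since
$\Ai(\xi)=\int_{1+i\R}e^{w^3/3-w\xi}\,dw/(2\pi i)$.

The same inequalities show that, for every $b\ge1$,
\[
 |A_j(\xi)|\le C(1+\delta b)^{-j}
 \exp\Bigl[\frac{\delta\xi^2}4-b\xi
 +\min\Bigl(\frac{b^3}3,\frac{b^2}{2\delta}\Bigr)\Bigr].
\]
Take $b=\max(4a,\delta\xi)$, so that $1+\delta b\ge e^{a\delta}$ for large
$N$. If $\delta\xi\ge4a$, the exponent is at most
$-\delta\xi^2/4\le-a\xi$. If $0\le\delta\xi\le4a$, it is at most
$a\xi-4a\xi+C$. If $-R\le\xi\le0$, it is bounded. This proves
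\eqref{Abound}.

\section{Free fermionic structure}\label{sec:fermion}
\subsection{Multi-matrix model}
Put $t_r=\delta\tau_r$ and $\theta=\Lambda e^{-t_1}\sqrt N$. The matrices
$Y_r=\sqrt2H(t_r)$ have joint density proportional to
\begin{equation}\label{chain}
 \exp\Bigl[-\frac12\tr Y_1^2+\theta\,(Y_1)_{11}\Bigr]
 \prod_{r=1}^{m-1}\exp\Biggl[-\frac{\tr(Y_{r+1}-e^{t_r-t_{r+1}}Y_r)^2}
 {2(1-e^{2(t_r-t_{r+1})})}\Biggr].
\end{equation}
The Harish-Chandra--Itzykson--Zuber formula~\cite{HC,IZ} states that for
Hermitian $Y,Y'$ with eigenvalues $x,x'$,
\[
 \int_{U(N)}e^{\tr Y'WYW^*}dW
 =\text{const}\times\frac{\det[e^{x'_kx_l}]}{\Delta(x')\Delta(x)},
\]
where $dW$ is the Haar measure and $\Delta$ is the Vandermonde
determinant. In the limit $x'\to(\theta,0,\dots,0)$ with $\theta\neq0$,
the right side becomes a constant times
$\det[1,x_l,\dots,x_l^{N-2},e^{\theta x_l}]/\Delta(x)$.

Use these formulas to integrate \eqref{chain} over the eigenvectors of
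$Y_m,\dots,Y_1$ in turn. The denominators cancel the Jacobian
$\prod_r\Delta(x^r)^2$ except for one factor $\Delta(x^m)$, where $x^r$
denotes the eigenvalues of $Y_r$. With $T=\tanh(t/2)$ we have
\[
 -\frac{(y-e^{-t}x)^2}{2(1-e^{-2t})}
 =\frac{x^2-y^2}4-\frac{(x-y)^2}{8T}-\frac{T(x+y)^2}8 ,
\]
and the terms $(x^2-y^2)/4$ telescope along the chain. The remaining
terms are those of Mehler's formula,
\begin{equation}\label{Mehler}
 M_t(x,y)\equiv\sum_{k=0}^\infty e^{-kt}h_k(x)h_k(y)
 =\frac1{\sqrt{2\pi(1-e^{-2t})}}
 \exp\Bigl[-\frac{(x-y)^2}{8T}-\frac{T(x+y)^2}8\Bigr].
\end{equation}
After row operations, the eigenvalue density is therefore proportional to
\begin{equation}\label{dens}
 \det[f_k(x^1_l)]\;\prod_{r=1}^{m-1}
 \det[M_{t_{r+1}-t_r}(x^r_k,x^{r+1}_l)]\;\det[h_{k-1}(x^m_l)],
\end{equation}
with $1\le k,l\le N$ and
$(f_1,\dots,f_N)=(h_0,\dots,h_{N-2},e^{\theta x-x^2/4})$. For $\Lambda=0$
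the last function is replaced by $h_{N-1}$.

\subsection{Dynamical correlation kernel}
In the edge variables $M_{\delta\tau}$ is a constant multiple of
\begin{equation}\label{P}
 P_\tau(\xi,\eta)=\delta\sum_{j\le N}e^{j\delta\tau}A_j(\xi)A_j(\eta),
 \qquad\tau>0 .
\end{equation}
Define $\psi_j^\tau=e^{-j\delta\tau}A_j$ for $1\le j\le N$, and
\[
 \phi_j^\tau=\delta e^{j\delta\tau}A_j\quad(2\le j\le N),\qquad
 \phi_1^\tau=\frac\delta{c_1}\sum_{j\le1}
 c_j\Lambda^{1-j}e^{j\delta\tau}A_j .
\]
For $\Lambda\ne0$, \eqref{E} shows that $\phi_1^{\tau_1}$ is a nonzero
multiple of $e^{\theta x-x^2/4}$ plus a combination of $A_2,\dots,A_N$.
For $\Lambda=0$ it is a multiple of $A_1$. In both cases \eqref{dens} is
proportional to
\begin{equation}\label{dens2}
 \det[\phi_j^{\tau_1}(\xi^1_l)]\;\prod_{r=1}^{m-1}
 \det[P_{\tau_{r+1}-\tau_r}(\xi^r_k,\xi^{r+1}_l)]\;
 \det[\psi_j^{\tau_m}(\xi^m_l)] .
\end{equation}
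The series above converge in $L^2$. By the orthogonality of the $A_j$,
the symmetric kernels $P_\tau$ form a semigroup, and for $\tau<\tau'$
\begin{equation}\label{bi}
 P_{\tau'-\tau}\phi_j^\tau=\phi_j^{\tau'},\qquad
 P_{\tau'-\tau}\psi_j^{\tau'}=\psi_j^\tau,\qquad
 \int\phi_j^\tau\psi_k^\tau\,d\xi=\one_{j=k}.
\end{equation}

We use the Eynard-Mehta theorem~\cite{EM},
\cite[Theorem 1.7 and Proposition 2.1]{Jo2003} in the following form.
Let a probability density be proportional to \eqref{dens2}, where the
functions and kernels have Gaussian decay, the $P_\tau$ form a semigroup,
and \eqref{bi} holds. Then its correlation functions are the determinants
of
\[
 K_N(\tau,\xi;\tau',\eta)=\sum_{j=1}^N\psi_j^\tau(\xi)\phi_j^{\tau'}(\eta)
 -\one_{\tau<\tau'}P_{\tau'-\tau}(\xi,\eta),
\]
and the probability that $\xi^r_l\le s_r$ for all $r,l$ equals
$\det[1+K_Ng]$.

In our case, with $\mu=\Lambda e^{-\delta\tau'}$, the kernel reads
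\begin{equation}\label{KN}
\begin{split}
 K_N(\tau,\xi;\tau',\eta)
 ={}&\delta\sum_{j=1}^Ne^{-j\delta(\tau-\tau')}A_j(\xi)A_j(\eta)
 -\one_{\tau<\tau'}P_{\tau'-\tau}(\xi,\eta)\\
 &+\frac{\Lambda e^{-\delta\tau}}{c_1}A_1(\xi)\,U_\mu(\eta).
\end{split}
\end{equation}
The function $U_\mu$ is the tail of the series \eqref{E},
\begin{equation}\label{U}
 U_\mu(\eta)=\delta\sum_{j\le0}c_j\mu^{-j}A_j(\eta)
 =E_\mu(\eta)-\delta\sum_{j=1}^Nc_j\mu^{-j}A_j(\eta),
\end{equation}
the second form being valid for $\mu\neq0$. These formulas match
\eqref{Komega}--\eqref{B} term by term.

\subsection{Transition between GUE and GOE$^2$}
We prove (a) and (b). Choose $R\ge0$ with $s_r\ge-R$ for all $r$. Put
$\beta=1+|\omega|+\max_r|\tau_r|$, reading $\omega=0$ in case (b), and
use \eqref{Abound} with $a=2\beta$. In this subsection
$\tau,\tau'\in\{\tau_1,\dots,\tau_m\}$, $\xi,\eta\ge-R$, and $N$ is large.

It is enough to show that $K_N$ converges pointwise to the stated kernel
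and that
\begin{equation}\label{dom}
 |K_N(\tau,\xi;\tau',\eta)|\le Ce^{-\kappa\xi}e^{-\beta(\xi-\eta)}
\end{equation}
for some $\kappa>0$. Indeed, multiplying a kernel by $e^{\beta(\xi-\eta)}$
leaves the determinants in \eqref{Fred} unchanged. By Hadamard's
inequality the $k$-th of them is then at most
$C^kk^{k/2}e^{-\kappa(\xi_1+\dots+\xi_k)}$ in modulus, and dominated
convergence applies to the whole series. We take the three terms of
\eqref{KN} in order.

Write the first term as an integral over $0<\ell\le N\delta$, with
$j=\lceil\ell/\delta\rceil$. By \eqref{Abound} the integrand is at most
$Ce^{-a(\xi+\eta)-\ell}$ in modulus, which gives \eqref{dom} for this
term. By \eqref{Alim} the term converges to the integral in \eqref{Kext}.

The second term is explicit. With $t=\delta\tau>0$ and $T=\tanh(t/2)$,
\eqref{Mehler} becomes
\[
 P_\tau(\xi,\eta)=\sqrt{\frac{\delta}{2\pi(1-e^{-2t})}}
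 \exp\Bigl[N(t-2T)-\frac{\delta(\xi-\eta)^2}{8T}-\frac T\delta(\xi+\eta)
 -\frac{\delta T(\xi+\eta)^2}8\Bigr].
\]
Since $N(t-2T)\to\tau^3/12$ and $T/\delta\to\tau/2$, it converges to
\eqref{Plim}. Since $\tau/4\le T/\delta\le\tau/2$, for each fixed
$\tau>0$ we have
\begin{equation}\label{Pbound}
 P_\tau(\xi,\eta)\le
 C\exp\Bigl[-\frac{(\xi-\eta)^2}{4\tau}-\frac{\tau(\xi+\eta)}4\Bigr].
\end{equation}
This gives \eqref{dom}, because
$-(\xi-\eta)^2/(4\tau)\le\beta^2\tau-\beta(\xi-\eta)$.

In the third term $c_1\to1$, $A_1\to\Ai$ and $|A_1(\xi)|\le Ce^{-a\xi}$.
It remains to show that $|U_\mu(\eta)|\le Ce^{\beta\eta}$, and that
$U_\mu$ tends to $B_{\omega+\tau'}$ in case (a) and to $0$ in case (b).

In case (a) put $\sigma=\omega+\tau'$. Then $\mu=1+\delta v$ with
$v\to-\sigma$, and $|\sigma|\le\beta-1$. By \eqref{E},
\[
 E_\mu(\eta)\to e^{\sigma^3/3-\sigma\eta},\qquad
 |E_\mu(\eta)|\le Ce^{\beta\eta}.
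\]
For $j\ge1$ we have $\mu^{-j}\le e^{\beta j\delta}$, and
$\mu^{-j}\to e^{\sigma\ell}$ when $j\delta\to\ell$. As for the first term,
the finite sum in \eqref{U} is therefore $O(e^{-a\eta})$ and converges to
the integral in \eqref{B}. This proves (a).

In case (b) suppose first that $|\Lambda|<1$. By \eqref{P} and
\eqref{Pbound}, $\delta e^{j\delta}A_j(\eta)^2\le P_1(\eta,\eta)\le C$ for
every $j$. The first form of \eqref{U} then gives
\[
 |U_\mu(\eta)|\le C\delta^{1/2}\sum_{l\ge0}(|\mu|e^{\delta/2})^l
 =O(\delta^{1/2}).
\]
If $\Lambda\le-1$ we use the second form. Now $v=(\mu-1)/\delta$ is
negative, and
\[
 |G(v)|=|\mu|^Ne^{N(1-\mu)+N(1-\mu)^2/2}\ge e^{3N},
\]
so $|E_\mu(\eta)|\le e^{|v|R-3N}\to0$. Since
$|\mu|^{-j}\le e^{\beta j\delta}$, the finite sum is again
$O(e^{-a\eta})$. Its terms with even $j$ and with odd $j$ form two
Riemann sums with opposite limits, both limits being zero if
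$\Lambda<-1$. Hence $U_\mu\to0$, and (b) is proved.

\subsection{Gaussian regime}
Let $\Lambda=1+\delta v>1$ be fixed and take $m=1$, $\tau_1=0$. By
\eqref{KN}, \eqref{U} and \eqref{Abound} with $a=1$,
\begin{equation}\label{split}
 K_N(0,\xi;0,\eta)=\frac\Lambda{c_1}A_1(\xi)E_\Lambda(\eta)
 +O(e^{-\xi-\eta}),\qquad\xi,\eta\ge0 .
\end{equation}
Put $y=x-(\Lambda+\Lambda^{-1})\sqrt N$. Use \eqref{E}, and \eqref{Aint}
on the line $w=v+i\delta^{1/2}u$. On the diagonal the main term becomes
\begin{gather*}
 \frac\Lambda{c_1}A_1(\xi)E_\Lambda(\xi)\,d\xi=q_N(y)\,dy,\\
 q_N(y)=\int_\R\Bigl(1+\frac{iu}{\Lambda\sqrt N}\Bigr)^{N-1}
 e^{-iu\sqrt N/\Lambda}\;e^{-u^2/2-iuy}\,\frac{du}{2\pi}.
\end{gather*}
The product of the first two factors tends to $e^{u^2/(2\Lambda^2)}$. By
$|1+iy|\le e^{y^2/2}$ its modulus never exceeds this limit. As
$\Lambda>1$, dominated convergence shows that $q_N$ tends uniformly to
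the centered Gaussian density $q_\infty$ of variance $1-\Lambda^{-2}$.

Fix a bounded interval $I$ of values of $y$. It lies in a half line
$\xi>\xi_0$ with $\xi_0\to\infty$. By \eqref{split}, the expected number
of eigenvalues in $I$ tends to $\int_Iq_\infty$.

Since $V$ is positive semidefinite of rank one, the $(k+1)$-st largest
eigenvalue of $H(0)$ is at most the $k$-th largest eigenvalue of $X(0)$.
Apart from the largest one, $H(0)$ therefore has no more eigenvalues in
$I$ than $X(0)$ has beyond $\xi_0$. By \eqref{KN} with $\Lambda=0$ and
\eqref{Abound}, the latter number has mean $O(e^{-2\xi_0})$. Thus the
probability that the largest eigenvalue lies in $I$ tends to
$\int_Iq_\infty$. This holds for every bounded $I$, and $q_\infty$ has
total mass one, so (c) follows.

\section{Conclusion}\label{sec:concl}
We have derived the GUE, GOE$^2$ and Gaussian limits for the GUE with a
rank one source, and the multi-time transition law that it shares with
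the PNG model, from the single formula \eqref{KN}. The argument is valid
for all real $\omega$ and $\tau_r$, and it includes the bounds needed for
the Fredholm series.

The Harish-Chandra--Itzykson--Zuber and Eynard-Mehta formulas enter as
they do in~\cite{IS}. The multiple Hermite polynomials, the double
contour integral and both saddle point computations are no longer needed.
Their place is taken by the generating function \eqref{E} and by the
inequality \eqref{key}, which holds on an entire line, so that no integral
has to be split into a local and a remote part.

\end{document}
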